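\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{a4wide}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\sums}[1]{\sum_{\substack{#1}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\lap}{\lessapprox}

\begin{document}

\title{Goldbach's problem in every pair of residue classes\\ to almost all moduli up to $N^{1/2-o(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that almost all moduli $r\le N^{1/2-o(1)}$ have the following property: for \emph{every} pair of reduced classes $b_1,b_2 \Mod r$, almost all even $n\le N$ with $n\equiv b_1+b_2\Mod r$ are sums $p_1+p_2$ of primes $p_i\equiv b_i\Mod r$. Salmensuu reached the exponent $1/2$ only for almost all $b_2$; for all pairs of classes the literature gives the exponent $1/4$. We deduce a three primes theorem in the same range. The main tool is a new Type II estimate, in which both the residue class and the additive twist may depend on the modulus.
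\end{abstract}

\section{Introduction}

\subsection{Statements of results}

Let $E_{b_1,b_2,r}(N)$ count the even $n\le N$ with $n\equiv b_1+b_2\Mod r$ that have no representation $n=p_1+p_2$ with primes $p_i\equiv b_i\Mod r$. Salmensuu \cite[Theorem 1]{Sa} proved that $E_{b_1,b_2,r}(N)=o(N/r)$ for almost all $r\le N^{1/2}/\log^AN$, every reduced class $b_1$, and all but $O(r/\log^Br)$ reduced classes $b_2$. We remove the exceptional classes and keep the exponent $1/2$.

\begin{Theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds. For $B>0$ and $N\ge 16$ there is a set $\mathcal R\subset\mathbb N$ with $\sum_{r\in\mathcal R}1/r\ll_B\log^{-B}N$ such that
\[
\max_{(b_1b_2,r)=1}E_{b_1,b_2,r}(N)\ll_B\frac{N}{r\log^BN}
\]
for every $r\notin\mathcal R$ with
\begin{equation}\label{eq:range}
r\le N^{1/2}\exp(-C\log N/\log\log N).
\end{equation}
\end{Theorem}

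In particular, for every $U$ there are $O_B(U/\log^BN)$ exceptional moduli up to $U$. The ternary problem follows.

\begin{Theorem}\label{thm:ternary}
Let $B>0$ and $N\ge16$. For every $r$ in the range \eqref{eq:range}, outside a set whose reciprocals have sum $O_B(\log^{-B}N)$, and for all $b_1,b_2,b_3$ coprime to $r$, every odd $n\in[N/2,N]$ with $n\equiv b_1+b_2+b_3\Mod r$ is a sum of three primes $p_i\equiv b_i\Mod r$.
\end{Theorem}

For all pairs of classes, Bauer \cite{Ba} treated almost all primes $r\le N^{7/30-\epsilon}$, and Salmensuu \cite[Theorem 2]{Sa} all but $O(\log^DN)$ primes $r\le N^{5/24-\epsilon}$. Shao and Ter\"av\"ainen \cite{ST} proved a Bombieri--Vinogradov theorem with a supremum over nilsequences inside the sum over the moduli. Combined with the circle method, its linear case handles almost all $r\le N^{1/4-\epsilon}$. For earlier work with an average over one class, see \cite{BW} and the introduction of \cite{Sa}.

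\begin{center}
\begin{tabular}{l||c|c|c|c||c}
 & \cite{Sa} & \cite{Ba} & via \cite{ST} & \cite{Sa} & Theorem \ref{thm:main}\\ \hline
Composite moduli allowed & no & no & yes & yes & yes\\
All pairs of classes & yes & yes & yes & no & yes\\ \hline
Exponent & $5/24$ & $7/30$ & $1/4$ & $1/2$ & $1/2$
\end{tabular}
\end{center}

\textbf{Remark.} The conclusion of Theorem \ref{thm:main} forces every reduced class modulo $r$ to contain a prime up to $N$. For this weaker statement, $1/2$ is the exponent given by the Bombieri--Vinogradov theorem, and also by GRH. Our result has two limitations. The range \eqref{eq:range} is shorter than $N^{1/2}/\log^AN$ by a factor $N^{o(1)}$, because we use the pointwise divisor bound, and in the remaining range we add nothing to \cite{Sa}. Also, since we use a sieve, we obtain a lower bound for the number of representations and not an asymptotic formula.

\subsection{Notation}

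The symbols $\tau,\phi,\mu$ have their usual meanings. We put $e(x)=e^{2\pi ix}$, $e_q(x)=e(x/q)$ and $\T=\mathbb R/\Z$. The distance from $x$ to $\Z$ is $\|x\|$, and $n\sim M$ stands for $M\le n<2M$. A starred sum runs over reduced residues. Let $\vartheta(n)=\one_{\mathbb P}(n)\log n$, where $\mathbb P$ is the set of primes.

Throughout, $X$ is a large integer and
\[
\cL=\log X,\quad \Delta=\exp(\cL/\log\cL),\quad L=\Delta^{C_0},\quad R=\lfloor X^{1/2}/L\rfloor,\quad J=X/R,\quad P=\cL^A.
\]
Here $C_0$ is a large absolute constant and $A\ge1$ is fixed. Implied constants may depend on $A$ and $B$, but the exponents in $\cL^{O(1)}$ and $\Delta^{O(1)}$ are independent of $A$, $B$ and $C_0$. We write $U\lap W$ for $|U|\ll\Delta^{O(1)}W$. Thus $\cL\lap1$, and $\tau(n)\lap1$ for $n\le X^{12}$. The least and greatest prime factors of $n$ are $p^-(n)$ and $p^+(n)$, with $p^-(1)=X$ and $p^+(1)=1$.

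\subsection{Outline}

The singular series of the problem is
\[
\mathfrak S_r(n)=\prod_{p\nmid rn}\Big(1-\frac1{(p-1)^2}\Big)\prod_{p\mid n,\ p\nmid r}\Big(1+\frac1{p-1}\Big).
\]
It exceeds $1/2$ when $n$ is even. Both theorems will follow from a statement about the largest moduli only.

\begin{Theorem}\label{thm:tech}
There is a function $\varrho\le\one_{\mathbb P}$, supported on $(X/2,X]$, such that $\Sigma:=\sum_n\varrho(n)\ge X/(200\cL)$ and, for every $B>0$,
\[
\sum_{r\sim R}\max_{(b_1b_2,r)=1}\sums{X<n\le3X\\ n\equiv b_1+b_2\Mod r}\Big|\sums{n_1+n_2=n\\ n_i\equiv b_i\Mod r}\varrho(n_1)\vartheta(n_2)-\frac{r\,\Sigma}{\phi(r)^2}\mathfrak S_r(n)\Big|\ll\frac{XJ}{\cL^B}.
\]
\end{Theorem}

Following \cite{Sa}, we run the circle method inside the progression. The major arcs $\mathfrak M$ consist of the real numbers within $P/J$ of a fraction with denominator at most $P$, and $\mathfrak m=\mathbb R\setminus\mathfrak M$. By Dirichlet's theorem, every $\beta\in\mathfrak m$ has an approximation
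\begin{equation}\label{eq:dirichlet}
|\beta-a/q|\le q^{-2},\qquad (a,q)=1,\qquad P<q\le J/P.
\end{equation}
In Section \ref{sec:major} we define $\varrho$ by Harman's sieve \cite{Ha} and treat the major arcs.

The new ingredient is in Section \ref{sec:II}. We must show that a bounded sequence $y_n$, $n\le X/M$, does not correlate with $e_r(\beta_rmn)$ on the class $n\equiv b_r\overline m\Mod r$, for most $r\sim R$ and $m\sim M$. Each class has about $H\approx X/(MR)$ elements. When $M<R$, only a proportion $M/R\approx L^2/H$ of the classes occurs. A fourth moment over \emph{all} classes shows that a sufficiently uniform sequence correlates with a linear phase on a proportion of at most about $1/H$ of them, which is just enough. Uniformity is measured here by the $L^3$ norm of the ambiguity function. We therefore split an arbitrary sequence into a uniform part and four structured parts, by minimising a suitable functional. The structured parts are controlled by Weil's bound for Kloosterman sums, which shows that the classes $b_r\overline m$ are well distributed.

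Several of these ideas are borrowed. The control of four-point patterns by Fourier coefficients of multiplicative derivatives goes back to Gowers \cite{G1}. Our decomposition is modelled on the duality arguments of Gowers \cite{G2} and Host and Kra \cite{HK}. The treatment of the structured parts is in the spirit of the Stein--Tomas argument, as used for example in \cite{Gr}.

Section \ref{sec:minor} turns the Type II estimate into a minor arc bound for $\varrho$, and Section \ref{sec:proofs} completes the proofs.

\section{Auxiliary lemmas}

\begin{Lemma}\label{lem:vin}
If $|\beta-a/q|\le q^{-2}$, $(a,q)=1$ and $U,W\ge1$, then
\[
\sum_{1\le t\le U}\min(W,\|\beta t\|^{-1})\ll(UW/q+U+q)\log 2qU.
\]
\end{Lemma}

\begin{proof}
Use $W\le UW/t$ and \cite[Lemma 4.10]{Na}.
\end{proof}

\begin{Lemma}\label{lem:kloos}
If $k\mid r$, $(j,k)=1$, $M\in\mathbb N$ and $\alpha\in\mathbb R$, then
\[
\sum_{m\sim M,\ (m,r)=1}e(\alpha m)e_k(j\overline m)\ll\tau(r)^2k^{-1/2}(M+k)\log2k.
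\]
\end{Lemma}

\begin{proof}
Apply M\"obius inversion over the $d\mid r$ coprime to $k$, and write $m=dm'$. By Weil's bound \cite[Corollary 11.12]{IK}, the function $\one_{(m',k)=1}e_k(j\overline{dm'})$ is a combination of the $e_k(tm')$ with coefficients at most $\tau(k)k^{-1/2}$. Finally, $\sum_{t\Mod k}\min(M,\|\alpha d+t/k\|^{-1})\ll M+k\log2k$.
\end{proof}

\begin{Lemma}\label{lem:shiu}
For fixed $k$ we have $\sum_{n\le x}\tau(n)^k\ll_k x(\log 2x)^{O_k(1)}$. For $r\le X^{1/2}$ and any $b$,
\[
\sum_{n\le3X,\ n\equiv b\Mod r}\tau(n)^k\ll_k\frac Xr(\tau(r)\cL)^{O_k(1)}.
\]
\end{Lemma}

\begin{proof}
Both follow from Shiu's theorem \cite{Sh}, the second after removing the factor $(b,r)$.
\end{proof}

\begin{Lemma}\label{lem:BV}
Let $F=u*v$, where $u$ is the indicator function of the primes in a subinterval of $[U,2U]$, the function $v$ is bounded and supported on $[W,2W]$, and $U,W\ge X^{1/10}$, $UW\ll X$. Then, for every $B>0$,
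\[
\sum_{d\le2RP}\max_{(h,d)=1}\Big|\sum_{n\equiv h\Mod d}F(n)-\frac1{\phi(d)}\sum_{(n,d)=1}F(n)\Big|\ll X\cL^{-B}.
\]
\end{Lemma}

\begin{proof}
The function $u$ satisfies the Siegel--Walfisz condition, so this is the Bombieri--Vinogradov theorem for convolutions \cite[Theorem 17.4]{IK}.
\end{proof}

\section{Major arcs}\label{sec:major}

\subsection{The minorant}

Let $\psi(l,y)=\one_{p^-(l)\ge y}$ and $z=X^{6/52}$, and write primes as $p_i=X^{x_i/52}$. Consider the regions
\begin{align*}
\cD_1&:\quad 6\le x_2<x_1<23,\quad x_1+x_2>29,\\
\cD_2&:\quad 6\le x_2<x_1,\quad x_1+x_2<23,\quad x_1+2x_2>29,\\
\cD_3&:\quad 6\le x_4<x_3<x_2<x_1,\quad x_1+x_2+x_3<23.
\end{align*}
For $X/2<n\le X$ put
\begin{equation}\label{eq:rho}
\varrho(n)=\one_{\mathbb P}(n)-\sums{n=p_1p_2l\\ (x_1,x_2)\in\cD_1\cup\cD_2}\psi(l,p_2)-\sums{n=p_1p_2p_3p_4l\\ (x_1,\dots,x_4)\in\cD_3}\psi(l,p_4),
\end{equation}
and put $\varrho(n)=0$ otherwise. Then $\varrho$ is bounded, $\varrho\le\one_{\mathbb P}$, and $\varrho(n)=0$ unless $p^-(n)\ge z$.

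\begin{Lemma}\label{lem:mean}
We have $\Sigma\ge X/(200\cL)$.
\end{Lemma}

\begin{proof}
Let $\omega$ be Buchstab's function, so that $\omega(u)=0$ for $u<1$, $u\omega(u)=1$ on $[1,2]$, and $(u\omega(u))'=\omega(u-1)$ for $u>2$. Then $u\omega(u)\le1+\max(u-2,0)$, and $\omega(u)\le0.57$ for $u\ge2$. Buchstab's asymptotic formula and the prime number theorem (see \cite[Chapter 1]{Ha}) give $\Sigma=(1-I_1-I_2-I_3+o(1))X/(2\cL)$, where
\[
I_j=52\int_{\cD_j}\omega\Big(\frac{52-x_1-x_2}{x_2}\Big)\frac{d\mathbf x}{x_1x_2^2}\quad(j=1,2),\qquad
I_3=52\int_{\cD_3}\omega\Big(\frac{52-x_1-\dots-x_4}{x_4}\Big)\frac{d\mathbf x}{x_1x_2x_3x_4^2}.
\]

In $I_1$ put $x_3=52-x_1-x_2$. The integrand is supported on the third of the triangle $\mathcal T=\{x_1,x_2,x_3<23\}$ in which $x_2$ is the least coordinate. There it is at most
\[
\frac{52}{x_1x_2x_3}+\frac{52\max(x_3-2x_2,0)}{x_1x_2^2x_3}.
\]
The first term equals $\sum_{i<j}(x_ix_j)^{-1}$, so by symmetry it contributes
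\[
\int_{\mathcal T}\frac{d\mathbf x}{x_1x_2}=\int_{29}^{46}\frac2t\log\frac{23}{t-23}\,dt\le2(0.0927)+4(0.0505)+4(0.0269)+4.5(0.0120)<0.55.
\]
Here we applied the trapezium rule with nodes $29,33,37,41,46$ to a convex function. The second term is supported on the triangle with vertices $(23,6,23)$, $(\frac{35}2,\frac{23}2,23)$, $(23,\frac{29}3,\frac{58}3)$, which has area $121/12$ in the $(x_1,x_2)$-plane. At these vertices $x_3-2x_2$ equals $11,0,0$. Bounding the convex function $1/(x_1x_2^2x_3)$ by its linear interpolant, we get a contribution of at most
\[
52\cdot11\cdot\frac{121}{144}\Big(\frac2{19044}+\frac1{53230}+\frac1{41551}\Big)<0.08.
\]

In $I_2$ and $I_3$ the argument of $\omega$ exceeds $2$. The triangle $\cD_2$ has vertices $(17,6)$, $(\frac{23}2,\frac{23}2)$, $(\frac{29}3,\frac{29}3)$ and area $121/12$. The simplex $\cD_3$ has volume $5^4/(4!\cdot18)$. Hence, using convexity again for $I_2$,
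\[
I_2\le52\cdot0.57\cdot\frac{121}{36}\Big(\frac1{612}+\frac1{1520}+\frac1{903}\Big)<0.34,\qquad I_3\le\frac{52\cdot0.57}{6^5}\cdot\frac{625}{432}<0.01.
\]
Thus $I_1+I_2+I_3<0.98$.
\end{proof}

Define
\[
\cE_d=1+\max_{(h,d)=1}\Big(\max_{t\le3X}\Big|\sums{n\le t\\ n\equiv h\Mod d}\vartheta(n)-\frac t{\phi(d)}\Big|+\Big|\sum_{n\equiv h\Mod d}\varrho(n)-\frac\Sigma{\phi(d)}\Big|\Big),\qquad \cE_r^*=\cL P^4\sum_{q\le P}\cE_{rq}.
\]

\begin{Lemma}\label{lem:error}
For every $B>0$ we have $\sum_{r\sim R}\cE_r^*\ll X\cL^{-B}$.
\end{Lemma}

\begin{proof}
It suffices to prove the same bound for $\sum_{d\le2RP}\cE_d$. The Bombieri--Vinogradov theorem deals with $\vartheta$ and $\one_{\mathbb P}$. After factoring $l$, the other terms of \eqref{eq:rho} count tuples of between three and eight primes $p_i\ge z$, subject to $O(1)$ linear inequalities in the $\log p_i$. Cut the range of each prime into intervals of ratio $1+\delta$, where $\delta=\cL^{-B-1}$. Lemma \ref{lem:BV} applies to each of the $O((\cL/\delta)^8)$ resulting boxes. The boxes that meet the boundary of the region contain $O(\delta X)$ tuples in all. Majorising their contribution by that of the complete boxes, we see that it is $O(\delta X\cL)$. Finally, dropping the condition $(n,d)=1$ costs $O(X/(z\phi(d)))$ for each $d$.
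\end{proof}

\subsection{Main term}

Let $c_q$ be the Ramanujan sum, and put
\[
\vartheta_r(n)=\frac r{\phi(r)}\sum_{q\le P,\ (q,r)=1}\frac{\mu(q)}{\phi(q)}c_q(n).
\]

\begin{Proposition}\label{prop:major}
Let $r\sim R$ and $(b,r)=1$. For $\beta\in\mathfrak M$ and $X<n\le3X$ we have
\begin{gather}
\sum_{l\le3X,\ l\equiv b\Mod r}(\vartheta-\vartheta_r)(l)e_r(\beta l)\ll\cE_r^*,\label{eq:maj1}\\
\sum_{l\equiv b\Mod r}\varrho(l)\vartheta_r(n-l)=\frac{r\,\Sigma}{\phi(r)^2}\mathfrak S_r(n)+O\big(\cE_r^*+J\cL^2\tau(n)P^{-1/2}\big).\label{eq:maj2}
\end{gather}
\end{Proposition}

\begin{proof}
Let $|\beta-a/q|\le P/J$ with $q\le P$ and $(a,q)=1$. By M\"obius inversion,
\[
\frac r{\phi(rq)}\sums{j\Mod q\\ (rj+b,q)=1}e_q(aj)=\one_{(q,r)=1}\frac{r\mu(q)}{\phi(r)\phi(q)}e_q(-ab\overline r)=:\sigma.
\]
So for $t\le3X$, the sum of $\vartheta(rj+b)e_q(aj)$ over $0<rj+b\le t$ is $\sigma t/r+O(q\cE_{rq})$. Expanding the Ramanujan sums and summing geometric series, we find that the same sum with $\vartheta_r$ is $\sigma t/r+O(\cL P^3)$. Partial summation gives \eqref{eq:maj1}.

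For \eqref{eq:maj2}, split $l$ into reduced classes modulo $q$ and use $\sum^*_{h\Mod q}c_q(n-h)=\mu(q)c_q(n)$. This gives
\[
\frac{r\,\Sigma}{\phi(r)^2}\sum_{q\le P,\ (q,r)=1}\frac{\mu(q)^2}{\phi(q)^2}c_q(n)+O(\cE_r^*).
\]
The complete series is $\mathfrak S_r(n)$, and its tail is at most $\sum_{q>P}(q,n)/\phi(q)^2\ll\tau(n)P^{-1/2}$.
\end{proof}

\section{Type II sums}\label{sec:II}

This section is devoted to the following estimate.

\begin{Proposition}\label{prop:II}
Let $M$ be an integer with $X^{23/52}/4\le M\le X^{1/2}$, and let $|y_n|\le1$. For each $r\sim R$ let $(b_r,r)=1$ and $\beta_r\in\mathfrak m$. Then
\[
\sum_{r\sim R}\sum_{m\sim M}\Big|\sums{n\le X/M\\ mn\equiv b_r\Mod r}y_ne_r(\beta_rmn)\Big|\ll X\cL^{O(1)}P^{-1/60}.
\]
\end{Proposition}

In this section only, $N$ denotes the length of the inner variable. We put
\[
H=\lceil2X/(MR)\rceil,\qquad N=HR,\qquad I=(-N,N)\cap\Z,\qquad V=H/L.
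\]
Since $H\le X^{3/52+o(1)}$, we have
\begin{equation}\label{eq:sizes}
H\ge 2L,\qquad 1+R/M\le V,\qquad H^{17/2}\le RX^{-1/105},\qquad H^4\le R^{1/2}\le M.
\end{equation}
These inequalities will be used freely. The letter $K$ denotes a power of two with $1\le K\le2R$.

\subsection{Fourier analysis}

For functions $f,f'$ on $\Z$ and $u$ on $\T$ we use the normalisations
\begin{gather*}
\langle f,f'\rangle=\frac1N\sum_nf(n)\overline{f'(n)},\qquad \|f\|_p^p=\frac1N\sum_n|f(n)|^p,\qquad \widehat f(\xi)=\frac1N\sum_nf(n)e(-n\xi),\\
\|u\|_p^p=N\int_\T|u(\xi)|^pd\xi,\qquad \check u(x)=N\int_\T u(\xi)e(x\xi)d\xi.
\end{gather*}
The two transforms are mutually inverse $L^2$ isometries, and $\|\widehat{\one_I}\|_1\ll\cL$. Orthogonality gives
\begin{equation}\label{eq:coset}
\sum_{j\Mod k}N\int_\T u(\xi+j/k)\overline{v(\xi)}\,d\xi=\frac kN\sum_{k\mid x}\check u(x)\overline{\check v(x)}
\end{equation}
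and, together with the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:bessel}
\sum_{j\Mod k}|\widehat f(j/k)|^2\ll\|f\|_2^2\qquad\text{if $k\le N$ and $f$ is supported on $[-2N,2N]$.}
\end{equation}
Let $\tau(x;U)$ count the positive divisors of $x$ up to $U$, so that $\tau(0;U)=\lfloor U\rfloor$. If $U\le X$ and $u$ has total variation at most $X^2$, then
\begin{equation}\label{eq:div}
\frac1N\sum_{x\ne0}\tau(x;U)|\check u(x)|^2\lap\|u\|_2^2+X^{-5}.
\end{equation}
To see this, use the divisor bound for $|x|\le X^{12}$, and $\check u(x)\ll X^3/|x|$ otherwise. We apply \eqref{eq:div} only to $u=|T|^i\one_{|T|\in\mathcal I}$, where $i\in\{1,2\}$, $\mathcal I$ is an interval, and $T$ is a trigonometric polynomial of degree less than $N$ with $|T|\le X^{1/2}$. The hypothesis then holds, because $|T|$ has $O(N)$ intervals of monotonicity. The term $X^{-5}$ is always negligible and will be omitted.

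For a function $a$ on $\Z\times\T$ put $a_d=a(d,\cdot)$ and $\int a=\sum_d\int_\T a(d,\xi)d\xi$. Thus $\|a\|_p^p:=\int|a|^p=\frac1N\sum_d\|a_d\|_p^p$. The \emph{ambiguity function} is
\[
\cA_{f,f'}(d,\xi)=\frac1N\sum_nf(n+d)\overline{f'(n)}e(-n\xi),\qquad \cA_f=\cA_{f,f}.
\]
It satisfies $\|\cA_f\|_\infty\le\|f\|_2^2=\|\cA_f\|_2$. We attach to $a$ the operator
\[
(S_af)(y)=\frac1N\sum_n\check a_{y-n}(n)f(n),\qquad\text{so that}\quad\langle S_af,f'\rangle=\int a\,\overline{\cA_{f',f}},\quad\|S_af\|_2\le\|a\|_2\|f\|_2.
\]

\begin{Lemma}\label{lem:row}
Let $f$ be supported on $I$, and put $\omega_k(f)=\frac1N\sum_{k\mid d}|\cA_f(d,0)|^2$. Then, for all $d_0$ and $\xi$,
\[
\frac1N\sum_{d\equiv d_0\Mod k}|\cA_f(d,\xi)|^2\le\omega_k(f),\qquad\text{and}\qquad\sum_{k\sim K}\omega_k(f)\lap\|f\|_2^2\|\widehat f\|_\infty^2+\frac KN\|f\|_2^4.
\]
\end{Lemma}

\begin{proof}
Put $v_x(c)=\sum_{n\equiv c\Mod k}f(n+x)\overline{f(n)}$. The first sum equals
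\[
N^{-3}\sum_xe(-x\xi)\sum_{c\Mod k}v_x(c+d_0)\overline{v_x(c)}.
\]
By Cauchy--Schwarz this is largest at $d_0=0$, $\xi=0$. For the second claim, separate $d=0$, and then use the divisor bound and $\frac1N\sum_d|\cA_f(d,0)|^2=\|\widehat f\|_4^4$.
\end{proof}

\subsection{Two quadratic forms}

Let $w(x)=\max(1-|x|,0)$. For suitable $|\epsilon_{r,m}|\le1$ put
\[
F_r(n)=w(n/N)\frac RM\sums{m\sim M\\ mn\equiv b_r\Mod r}\epsilon_{r,m}e_r(\beta_rmn),\qquad D=\frac1R\sum_{r\sim R}F_r.
\]
These functions are supported on $I$. The sum in Proposition \ref{prop:II} equals $2MN\langle D,f_*\rangle$, where $f_*(n)=\overline{y_n}/(2w(n/N))$ for $1\le n\le X/M$ and $f_*(n)=0$ otherwise. Here $\|f_*\|_2\le1$ and $MN\ll X$. Our task is thus to prove that
\begin{equation}\label{eq:goal}
\langle f_*,D\rangle\ll\cL^{O(1)}P^{-1/60}.
\end{equation}

Define $r$-periodic functions $E_{r,h}$, and their Fourier coefficients $c_{r,h}$, by
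\[
E_{r,h}(n)=\frac RM\sums{m\sim M\\ mn\equiv b_r\Mod r}e(-\beta_rmh)=\sum_{k\mid r}\ \sideset{}{^*}\sum_{j\Mod k}c_{r,h}(j/k)e_k(-jn).
\]
Lemma \ref{lem:kloos} gives
\begin{equation}\label{eq:c}
c_{r,h}(j/k)=\frac R{rM}\sums{m\sim M\\ (m,r)=1}e(-\beta_rmh)e_k(jb_r\overline m)\ll\tau(r)^2\cL\gamma_k,\qquad\gamma_k:=\frac{1+k/M}{k^{1/2}}.
\end{equation}
For $k\le4R$ we have
\begin{equation}\label{eq:gamma}
\gamma_k\ll\begin{cases}k^{-1/2}&(k\le M),\\ VR^{-1/2}&(k>M),\end{cases}\qquad\gamma_k\ll\frac1H\quad(k\ge H^2/2),\qquad\frac{k\gamma_k}N\ll\frac1{LR^{1/2}}.
\end{equation}
Also $|F_r|,|E_{r,h}|\le E_{r,0}\le V$. If $k\mid r$ and $k\le M$, then
\begin{equation}\label{eq:classmean}
\text{the mean of $E_{r,0}$ on any class modulo $k$ is at most }\ \frac kr\cdot\frac RM\Big(\frac Mk+1\Big)\le2.
\end{equation}

Since $w$ is the Fourier transform of a probability measure, any finitely supported sequence satisfies $|\sum_nw(n/N)z_n|^2\le\sum_{n,n'}w((n'-n)/N)z_{n'}\overline{z_n}$. This extends to $\ell^2$. By Cauchy--Schwarz in $m$, every $f\in\ell^2(\Z)$ therefore satisfies
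\[
|\langle f,F_r\rangle|^2\le Q_r(f):=\frac1{HN}\sum_hw(rh/N)\sum_nE_{r,h}(n)f(n+rh)\overline{f(n)}.
\]
Averaging over $r$, we obtain $|\langle f,D\rangle|^2\le Q(f)$, where
\begin{equation}\label{eq:Q}
Q(f):=\frac1R\sum_{r\sim R}Q_r(f)=\frac1N\sum_{r\sim R}\sum_{|h|<H}w(rh/N)\sum_{k\mid r}\ \sideset{}{^*}\sum_{j\Mod k}c_{r,h}(j/k)\cA_f(rh,j/k).
\end{equation}

For $k\mid r$, let $Q_{r,k}(f)$ be the mean of $Q_r(f(\cdot+kt))$ over $t\Mod{r/k}$. This replaces $E_{r,h}$ by its mean on classes modulo $k$, so it keeps exactly the fractions whose denominator divides $k$. Put
\[
Q_\flat=\frac1R\sum_{r\sim R}\tau(r)\sum_{k\mid r,\ k\le H^2}Q_{r,k}.
\]
The forms $Q$ and $Q_\flat$ are positive semidefinite, so their square roots are seminorms. By M\"obius inversion,
\begin{equation}\label{eq:small}
\text{the terms of \eqref{eq:Q} with $k\le H^2$ have a sum of modulus at most $Q_\flat(f)$.}
\end{equation}
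The form $Q_\flat$ is given by \eqref{eq:Q} with an extra weight in $[0,\tau(r)^2]$, which depends on $r$ and $k$ and vanishes for $k>H^2$. We write $Q^0,Q_\flat^0$ for the terms with $h=0$, and $Q^K,Q_\flat^K$ for those with $h\ne0$ and $k\sim K$. By \eqref{eq:classmean} and the divisor bound,
\begin{equation}\label{eq:flat0}
Q_\flat^0(f)\lap H^{-1}\|f\|_2^2,\qquad Q_\flat(f)\lap H^{-1}\|f\|_2^2+\|f\|_1^2.
\end{equation}
For a function $\Gamma$ on $\Z\times\T$ put
\[
\mathcal S_K(\Gamma)=\frac1N\sum_{k\sim K}\ \sum_{j\Mod k}\ \sum_{0<|x|<2N,\ k\mid x}|\Gamma(x,j/k)|.
\]
Collecting terms according to $x=rh$ and using \eqref{eq:c}, we obtain, for any family $(s_n)$ with $\sum_n\|s_n\|_2^2<\infty$,
\begin{equation}\label{eq:QK}
\Big|\sum_nQ^K(s_n)\Big|+\Big|\sum_nQ_\flat^K(s_n)\Big|\lap\gamma_K\mathcal S_K\Big(\sum_n\cA_{s_n}\Big).
\end{equation}
Note also that $\mathcal S_K(\Gamma)^2\ll K\mathcal S_K(\Gamma^2)$, by Cauchy--Schwarz.

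The next lemma is the only place in this section where we use $\beta_r\in\mathfrak m$.

\begin{Lemma}\label{lem:flat}
Let $f$ be supported on $I$, and let $K\le H^2$. Then
\begin{align}
Q_\flat^K(f)&\lap K^{1/2}\|f\|_2\|\widehat f\|_\infty+KN^{-1/2}\|f\|_2^2,\label{eq:flat1}\\
Q_\flat^K(f)&\ll\cL^{O(1)}K^{-0.49}\|f\|_2^2,\label{eq:flat2}\\
Q_\flat(f)&\ll\cL^{O(1)}P^{-1/30}\|f\|_2^2.\label{eq:flat3}
\end{align}
\end{Lemma}

\begin{proof}
We may assume that $\|f\|_2=1$. By \eqref{eq:QK} and Lemma \ref{lem:row},
\[
|Q_\flat^K(f)|^2\lap\mathcal S_K(\cA_f^2)\ll K\sum_{k\sim K}\omega_k(f),
\]
and \eqref{eq:flat1} follows.

In \eqref{eq:flat2} we cannot afford to lose a power of $\Delta$. By Parseval's identity,
\[
Q_\flat^K(f)=\sum_{k\sim K}\ \sideset{}{^*}\sum_{j\Mod k}N\int_\T T_{j/k}(\xi)\widehat f(\xi+j/k)\overline{\widehat f(\xi)}\,d\xi,\qquad T_{j/k}(\xi)=\frac1N\sums{0<|x|<N\\ k\mid x}t_{j/k}(x)e(x\xi),
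\]
where $t_{j/k}(x)\ll\tau(|x|)^5\cL k^{-1/2}$. Put $\epsilon=1/200$. Lemma \ref{lem:shiu} gives
\[
\|T_{j/k}\|_\infty\ll\cL^{O(1)}K^{-3/2+\epsilon},\qquad\|T_{j/k}\|_2\ll\cL^{O(1)}K^{-1+\epsilon}.
\]
Let $u=\max(|\widehat f|-K^{-3/2},0)$. Then $|\widehat f(\xi)\widehat f(\xi')|\le u(\xi)u(\xi')+K^{-3/2}(|\widehat f(\xi)|+|\widehat f(\xi')|)$. We apply \eqref{eq:coset} to the first term and Cauchy--Schwarz to the others, and get
\[
Q_\flat^K(f)\ll\cL^{O(1)}K^{-1/2+\epsilon}\Big(1+\frac1N\sum_x\tau(x;2K)|\check u(x)|^2\Big).
\]
We have $\|u\|_2\le1$ and $|\check u|\le\|u\|_1\le K^{3/2}$. So $x=0$ contributes $O(K^4/N)=O(1)$ to the bracket. The function $u$ is Lipschitz with $|u'|\le|(\widehat f\,)'|$ almost everywhere. Hence $\frac1N\sum_xx^2|\check u(x)|^2\le N^2$, and the range $|x|>KN$ also contributes $O(1)$. By H\"older's inequality and Lemma \ref{lem:shiu}, the remaining $x$ contribute at most
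\[
\Big(\frac{K^3}N\sum_{0<|x|\le KN}\tau(|x|)^{800}\Big)^{1/800}\ll\cL^{O(1)}K^{\epsilon}.
\]
This proves \eqref{eq:flat2}.

Next, in the sum \eqref{eq:c}, apply M\"obius inversion over the $d\mid r$ coprime to $k$, and split $m/d$ into classes modulo $k$. This gives
\[
c_{r,h}(j/k)\ll\tau(r)P^{-1/3}+\frac kM\sum_{d\le P^{1/3}}\min(M,\|\beta_rdkh\|^{-1}).
\]
By Lemma \ref{lem:vin}, \eqref{eq:dirichlet} and $J\le HM$, the mean of this over $0<|h|<H$ is $O(\tau(r)k^2\cL P^{-1/3})$. Since $|\cA_f|\le1$, it follows that $Q_\flat^K(f)\ll\cL^{O(1)}K^4P^{-1/3}$. We use this for $K\le P^{1/14}$, \eqref{eq:flat2} for larger $K$, and \eqref{eq:flat0} for $Q_\flat^0$. The result is \eqref{eq:flat3}.
\end{proof}

\subsection{The decomposition}

Put
\[
t_3=LH^{-2},\qquad t_4=L^{3/2}H^{-3},\qquad\eta=R^{-1/4},\qquad Y=R^{1/2}H^{-3}.
\]
The point of this choice is that
\begin{equation}\label{eq:t}
Vt_3^{1/2}=\frac{t_4}{Ht_3^2}=\frac{t_3}{Ht_4}=L^{-1/2},\qquad\eta\le H^{-2}.
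\end{equation}

\begin{Lemma}\label{lem:dec}
There is a decomposition $f_*=g+f_1+f_2+f_3+f_4$ into functions supported on $I$ such that, with $\cA=\cA_g$:
\begin{enumerate}
\item[(i)] $\|g\|_2\le2$, $\|g\|_\infty\le Y$, $\|\widehat g\|_\infty\le\eta$, and $\|\cA\|_p^p\le t_p$ for $p=3,4$;
\item[(ii)] $f_p=(p/t_p)\one_IS_{\cA|\cA|^{p-2}}\,g$ for $p=3,4$;
\item[(iii)] the operator $S_{\cA|\cA|^2}$ is positive semidefinite, and $\|f_4\|_2^2\ll H^{3/4}$;
\item[(iv)] $\|f_1\|_1\le1/Y$, $\|\widehat{f_2}\|_1\ll\cL/\eta$, and $\|f_1\|_2^2+\|f_2\|_2^2\ll HL^{-1/4}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\mathcal C$ be the compact convex set of functions $g$ supported on $I$ with $\|g\|_\infty\le Y$ and $\|\widehat g\|_\infty\le\eta$. Choose $g\in\mathcal C$ to minimise
\[
\|f_*-g\|_2^2+t_3^{-1}\|\cA_g\|_3^3+t_4^{-1}\|\cA_g\|_4^4.
\]
Comparison with $g=0$ gives (i). Define $f_3,f_4$ by (ii), and put $v=f_*-g-f_3-f_4$.

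We have $\cA_{g,f}(-d,-\xi)=e(d\xi)\overline{\cA_{f,g}(d,\xi)}$. Hence the derivative of $\|\cA_{g+sf}\|_p^p$ at $s=0$ is $2p\operatorname{Re}\langle S_{\cA|\cA|^{p-2}}g,f\rangle$. Minimality therefore gives, for all $g'\in\mathcal C$,
\[
\operatorname{Re}\langle v,g'\rangle\le\operatorname{Re}\langle v,g\rangle\le\operatorname{Re}\langle f_*-g,g\rangle\le1.
\]
Now $\mathcal C$ is the polar of the compact set consisting of the functions $\zeta NY^{-1}\one_{\{n_0\}}$ and $\zeta\eta^{-1}\one_I(n)e(\xi n)$, where $|\zeta|\le1$, $n_0\in I$ and $\xi\in\T$. By the bipolar theorem, $v$ lies in the convex hull of this set. So $v=f_1+f_2$ with $\|f_1\|_1\le1/Y$, $\|f_2\|_\infty\le1/\eta$ and $\|\widehat{f_2}\|_1\ll\cL/\eta$.

Let $S=S_{\cA|\cA|^2}$ and $\varphi_{x,y}(n)=g(n+x)g(n+y)\overline{g(n+x+y)}$. Expanding the definitions gives
\[
\langle Sf,f'\rangle=N^{-2}\sum_{x,y}\langle f,\varphi_{x,y}\rangle\langle\varphi_{x,y},f'\rangle,
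\]
so $S$ is positive semidefinite. By H\"older's inequality, $\langle Sf,f\rangle\le\|\cA\|_4^3\|\cA_f\|_4\le t_4^{3/4}\|f\|_2^2$. Thus $\|Sg\|_2^2\le t_4^{3/4}\langle Sg,g\rangle\le t_4^{7/4}$, which gives (iii).

Finally $\|f_3\|_2^2\ll t_4/t_3^2=HL^{-1/2}$, so $\|v\|_2^2\ll HL^{-1/4}$. Also $\|f_1\|_2^2+\|f_2\|_2^2\le\|v\|_2^2+2/(Y\eta)$, and $1/(Y\eta)=H^3R^{-1/4}\ll HL^{-1/4}$ by \eqref{eq:sizes}. This gives (iv).
\end{proof}

We fix this decomposition and write $g_d(n)=g(n+d)\overline{g(n)}$, so that $\cA_d=\widehat{g_d}$. By (i) and Lemma \ref{lem:row},
\begin{equation}\label{eq:g}
|\cA|\le4,\qquad\|\cA\|_2\le4,\qquad\|\cA_d\|_2\le2Y,\qquad\sum_{k\sim K}\omega_k(g)\lap\eta^2\quad(K\le R^{1/2}).
\end{equation}

\subsection{The uniform part}

\begin{Lemma}\label{lem:g}
We have $Q(g)\lap L^{-1/4}$.
\end{Lemma}

\begin{proof}
First, $Q^0(g)\ll V/H=1/L$. In the other terms, split $n$ into classes $c\Mod r$ and apply Cauchy--Schwarz in $(r,h,c)$. Since $\sum_{c\Mod r}|E_{r,h}(c)|^2\le VR$, this gives
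\begin{equation}\label{eq:fourth}
|Q(g)-Q^0(g)|^2\ll\frac V{H^2}\sum_{0<|h_1|\le2H}\ \sum_{|h_2|\le2H}|\Theta(h_1,h_2)|,
\end{equation}
where, with $h_3=h_1+h_2$,
\[
\Theta(h_1,h_2)=\frac1{RN}\sum_{r\sim R}\sum_ng(n)\overline{g(n+rh_1)g(n+rh_2)}g(n+rh_3).
\]
If $h_2\in\{0,\pm h_1\}$, then $|\Theta|\le R^{-1}\sum_{r\sim R}\|g_{rh_1}\|_2^2$. By the divisor bound these terms contribute $\lap V/H$ to \eqref{eq:fourth}. By \eqref{eq:t} and Cauchy--Schwarz, it remains to show that
\begin{equation}\label{eq:theta}
H^{-2}\sum_{h_1,h_2}|\Theta(h_1,h_2)|^2\lap t_3,
\end{equation}
where from now on $h_1,h_2,h_1\pm h_2$ are all nonzero.

Cauchy--Schwarz in $n$ gives
\[
|\Theta|^2\ll\frac1{NR^2}\sum_{|s|<R}\Big|\sum_{r:\ r,\,r+s\sim R}\ \sum_n\overline{g_{h_1s}(n+rh_1)g_{h_2s}(n+rh_2)}g_{h_3s}(n+rh_3)\Big|.
\]
The indicator function of the range of $r$ is a superposition of exponentials $e(r\alpha)$ of total weight $O(\cL)$. With $e(r\alpha)$ in its place and $r$ running over $\Z$, the sum over $r$ and $n$ equals
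\begin{equation}\label{eq:tri}
N^3\int\overline{\cA(h_1s,\xi_1)\cA(h_2s,\xi_2)}\cA(h_3s,\xi_3)\,d\nu_\alpha.
\end{equation}
Here $\nu_\alpha$ is the uniform probability measure on the coset $\{\xi_3=\xi_1+\xi_2,\ h_2\xi_1+h_1\xi_2=-\alpha\}$ in $\T^3$. Indeed, the integral of $e(x_1\xi_1+x_2\xi_2+x_3\xi_3)$ is $e(-t\alpha)$ if $(x_1+x_3,x_2+x_3)=t(h_2,h_1)$ with $t\in\Z$, and is zero otherwise. The same formula shows that each $\xi_i$ is uniformly distributed. It also shows that, for $i\ne j$ and $u,v\in L^2(\T)$,
\begin{equation}\label{eq:pair}
\Big|\int u(\xi_i)v(\xi_j)\,d\nu_\alpha\Big|\le N^{-2}\sum_{t\in\Z}\big(|\check u(l_{ij}t)|^2+|\check v(l_{ji}t)|^2\big),
\end{equation}
where $(l_{12},l_{21})=(h_2,h_1)$, $(l_{13},l_{31})=(h_2-h_1,h_1)$ and $(l_{23},l_{32})=(h_1-h_2,h_2)$.

By H\"older's inequality and \eqref{eq:g}, the term $s=0$ contributes to $|\Theta|^2$ an amount
\[
\lap H^2\int_\T|\cA(0,\xi)|^3d\xi\ll H^2Y^2/N=H^{-5}.
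\]
For $s\ne0$, put $u^\lambda=|\cA|\one_{|\cA|\ge\lambda}$. Considering the smallest of the three factors, we see that the integrand in \eqref{eq:tri} has modulus at most
\[
\sum_{i<j}\int_0^4u^\lambda(h_is,\xi_i)\,u^\lambda(h_js,\xi_j)\,d\lambda.
\]
We apply \eqref{eq:pair} and sum over $h_1,h_2$. For each $i\ne j$, the pair $(h_i,l_{ij})$ determines $(h_1,h_2)$, and its entries are nonzero and at most $4H$ in modulus. Writing $d=h_is$ and $x=l_{ij}t$, we find that the left side of \eqref{eq:theta} is
\[
\lap H^{-5}+\frac1{N^2}\int_0^4\sum_{d\ne0}\sum_x\tau(x;4H)|\check u_d^\lambda(x)|^2\,d\lambda.
\]
By \eqref{eq:div}, the terms $x\ne0$ give $\lap\int_0^4\|u^\lambda\|_2^2d\lambda=\|\cA\|_3^3\le t_3$. For $x=0$ we have $\check u_d^\lambda(0)\le N^{1/2}\|\cA_d\|_2\le2N^{1/2}Y$ and $\int_0^4\check u_d^\lambda(0)d\lambda=\|\cA_d\|_2^2$. So these terms give $O(HYN^{-1/2})=O(H^{-5/2})$. This proves \eqref{eq:theta}.
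\end{proof}

\subsection{The structured parts}

\begin{Lemma}\label{lem:f3}
We have $|\langle f_3,D\rangle|^2+Q_\flat(f_3)\lap L^{-1/2}$.
\end{Lemma}

\begin{proof}
Split $\cA|\cA|$ into $O(\cL)$ pieces according to the dyadic size of $|\cA|$, with one piece for $|\cA|\le1/X$. Each piece $a$ satisfies
\begin{equation}\label{eq:piece}
|a|\le|\cA|^2,\qquad\|a\|_1\ll1,\qquad\|a\|_2^2\le t_4,\qquad\|a\|_1\|a\|_2^2\ll t_3^2.
\end{equation}
Split once more, according to whether $\|a_d\|_1\le H$. Then \eqref{eq:piece} persists, and each piece is of one of two kinds. A \emph{light} piece has $\|a_d\|_1\le H$ for all $d$. A \emph{heavy} piece is supported on $\mathcal H\times\T$, where $|\mathcal H|/N\le\|a\|_1/H$. Put $\Xi=L^{-1/2}t_3^2$, and note that $t_4/H$, $R^{-1/2}$ and $\eta t_3$ are all at most $\Xi$. It suffices to show, for each piece, that
\begin{equation}\label{eq:f3goal}
Q_\flat(\one_IS_ag)\lap\Xi\qquad\text{and}\qquad|\langle S_ag,D\rangle|^2\lap\Xi.
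\end{equation}

Let $s_n(y)=\check a_{y-n}(n)$, so that $S_ag=\frac1N\sum_ng(n)s_n$ and $\frac1N\sum_n\|s_n\|_2^2=\|a\|_2^2$. By Cauchy--Schwarz, $Q(S_ag)\le\frac4N\sum_{n\in\Z}Q(s_n)$, and likewise for $Q_\flat$. Put $u=|a|$. Parseval's identity gives
\[
\Big|\frac1N\sum_n\cA_{s_n}(x,\theta)\Big|=\Big|\sum_de(-d\theta)\int_\T a(d+x,\xi+\theta)\overline{a(d,\xi)}\,d\xi\Big|\le\Gamma(x,\theta),
\]
where $\Gamma(x,\theta)=\sum_d\int_\T u(d+x,\xi+\theta)u(d,\xi)\,d\xi$. By \eqref{eq:coset},
\begin{equation}\label{eq:Gamma}
\sum_{j\Mod k}\Gamma(x,j/k)=\frac k{N^2}\sum_d\sum_{k\mid y}\check u_{d+x}(y)\overline{\check u_d(y)}.
\end{equation}
We sum this over $x$ and $k$. For $y\ne0$ we use Cauchy--Schwarz in $d$ and then \eqref{eq:div}. For $y=0$ we use $\check u_d(0)=\|a_d\|_1$ and the divisor bound for $x$. This yields the first of the bounds
\[
\mathcal S_K(\Gamma)\lap\|a\|_2^2+\frac KN\|a\|_1^2,\qquad\mathcal S_K(\Gamma)\ll K\|a\|_1\sum_{k\sim K}\omega_k(g).
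\]
The second follows from $u\le|\cA|^2$ and Lemma \ref{lem:row}. For $K>H^2$, the first bound and \eqref{eq:gamma} give $\gamma_K\mathcal S_K(\Gamma)\lap t_4/H+R^{-1/2}$. For $K\le H^2$, the two bounds with \eqref{eq:g} and \eqref{eq:piece} give
\[
\gamma_K\mathcal S_K(\Gamma)\lap R^{-1/2}+K^{-1/2}\min(\|a\|_2^2,K\eta^2\|a\|_1)\ll R^{-1/2}+\eta t_3.
\]
By \eqref{eq:QK}, the terms $h\ne0$ therefore contribute $\lap\Xi$ to both $\frac1N\sum_nQ(s_n)$ and $\frac1N\sum_nQ_\flat(s_n)$.

Together with \eqref{eq:flat0} this shows that $Q_\flat(S_ag)\lap\Xi$. The same proof applies to $e(\alpha y)(S_ag)(y)$ for any $\alpha$, since the modulation only multiplies $\cA_{s_n}(x,\theta)$ by $e(\alpha x)$. As $\|\widehat{\one_I}\|_1\ll\cL$, the first part of \eqref{eq:f3goal} follows.

\textbf{Light pieces.} By \eqref{eq:c}, \eqref{eq:Gamma} and \eqref{eq:div}, the terms $k\sim K$ of $\frac1N\sum_nQ^0(s_n)$ are
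\[
\lap\frac{\gamma_K}{HN^2}\sum_{d,y}\tau(y;2K)|\check u_d(y)|^2\lap\frac{\gamma_K}H\Big(\|a\|_2^2+\frac KNH\|a\|_1\Big)\ll\frac{t_4}H+R^{-1/2}.
\]
Hence $|\langle S_ag,D\rangle|^2\le Q(S_ag)\lap\Xi$.

\textbf{Heavy pieces.} By Cauchy--Schwarz and $|F_r|^2\le VE_{r,0}$,
\[
|\langle S_ag,F_r\rangle|^2\le V\|a\|_2^2\cdot\frac1{N^2}\sum_{d\in\mathcal H}\sum_nE_{r,0}(n+d)|g(n)|^2.
\]
Insert the Fourier expansion of $E_{r,0}$. By \eqref{eq:classmean} and M\"obius inversion, the part with denominators $k\le M$ is $\lap1$ pointwise. The other coefficients are $\lap VR^{-1/2}$. For these we use Cauchy--Schwarz, and apply \eqref{eq:bessel} to $\one_{\mathcal H}$ and to $|g|^2$. We obtain
\[
|\langle S_ag,F_r\rangle|^2\lap V\|a\|_2^2\Big(\frac{\|a\|_1}H+\frac{VY}{R^{1/2}}\Big(\frac{\|a\|_1}H\Big)^{1/2}\Big)\ll\frac{t_3^2}L+\frac{t_3t_4^{1/2}}{H^{3/2}}\ll\Xi.
\]
Averaging over $r$ completes the proof of \eqref{eq:f3goal}.
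\end{proof}

\begin{Lemma}\label{lem:f4}
We have $|\langle f_4,D\rangle|^2+Q_\flat(f_4)\lap L^{-1/4}$.
\end{Lemma}

\begin{proof}
Let $a=\cA|\cA|^2$ and $u=|a|$. We have
\[
\widehat{S_ag}(\theta)=\sum_d\int_\T a(d,\xi)\widehat g(\theta-\xi)e(-d\theta)\,d\xi,
\]
so $\|\widehat{f_4}\|_\infty\ll\cL\eta t_3/t_4\le\cL\eta H$. By \eqref{eq:flat1}, \eqref{eq:flat2} and Lemma \ref{lem:dec}(iii), for $K\le H^2$,
\[
Q_\flat^K(f_4)\lap\min(K^{1/2}\eta H^{11/8},K^{-0.49}H^{3/4})+\frac{H^{11/4}}{N^{1/2}}\le H^{1/100}\Big(\frac{H^{17/2}}R\Big)^{1/8}+\frac1H.
\]
This is $O(1/L)$, by \eqref{eq:sizes} and because $3/5200<1/840$. Also $Q_\flat^0(f_4)\lap H^{-1/4}$ by \eqref{eq:flat0}. This proves the bound for $Q_\flat(f_4)$.

Since $S_a$ is positive semidefinite,
\[
|\langle S_ag,F_r\rangle|^2\le\langle S_ag,g\rangle\langle S_aF_r,F_r\rangle\le t_4\int u|\cA_{F_r}|.
\]
By \eqref{eq:t}, it therefore suffices to prove that
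\begin{equation}\label{eq:f4goal}
\frac1R\sum_{r\sim R}\int u|\cA_{F_r}|\lap\frac{t_3}H+\frac{t_4^{1/2}}{H^2}.
\end{equation}

Expand $\cA_{F_r}(d,\xi)$ as a sum over pairs $m,m'\sim M$ with $b_r(\overline{m'}-\overline m)\equiv d\Mod r$, and over $n\equiv b_r\overline m\Mod r$. Along this class the phase is linear, with step $-\alpha$, where $\alpha=r\xi-\beta_r(m'-m)$. The weight $w(n/N)w((n+d)/N)$ has sum $O(H)$, and the moduli of its second differences have sum $O(1/H)$. So the sum over $n$ is
\[
\ll\min(H,H^{-1}\|\alpha\|^{-2})\ll\sum_{|h|<H}\kappa_he(h\alpha),\qquad|\kappa_h|\le1.
\]
Here the right side is the mean of the Fej\'er kernel of order $H$ over $[\alpha-1/H,\alpha+1/H]$. Summing over $m$ and $m'$ gives
\[
|\cA_{F_r}(d,\xi)|\ll\frac1H\sum_{|h|<H}\kappa_hC_{r,h}(d)e(rh\xi),
\]
where
\[
C_{r,h}(d)=\frac1r\sum_{n\Mod r}E_{r,h}(n+d)\overline{E_{r,h}(n)}=\sum_{k\mid r}\ \sideset{}{^*}\sum_{j\Mod k}|c_{r,h}(j/k)|^2e_k(-jd).
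\]
Hence the left side of \eqref{eq:f4goal} is
\[
\ll\frac1{N^2}\sum_{r\sim R}\sum_{|h|<H}\Big|\sum_dC_{r,h}(d)\check u_d(rh)\Big|.
\]

\textbf{The terms $h=0$.} The denominators $k\le M$ contribute $\lap1$ to $C_{r,0}(d)$, and so $\lap\|u\|_1/H\le t_3/H$ in total. The rest of $C_{r,0}$ has mean square $\lap V^4/R$, by \eqref{eq:c} and \eqref{eq:gamma}. Also $\check u_d(0)\le\|\cA_d\|_2\|\cA_d\|_4^2\le2Y\|\cA_d\|_4^2$. So by Cauchy--Schwarz this part contributes
\[
\lap H^{-1}V^2R^{-1/2}Yt_4^{1/2}\le H^{-2}t_4^{1/2}.
\]

\textbf{The terms $h\ne0$.} Put $U(x,\theta)=\frac1N\sum_d\check u_d(x)e(-d\theta)$. The denominators $k\sim K$ contribute
\begin{equation}\label{eq:U}
\lap\gamma_K^2\mathcal S_K(U)\ll\gamma_K^2K^{1/2}\mathcal S_K(U^2)^{1/2}.
\end{equation}
By \eqref{eq:bessel} and the divisor bound, $\mathcal S_K(U^2)\lap\|u\|_2^2\ll t_4$. If $K>R^{1/2}$, then $\gamma_K^2K^{1/2}\ll\eta$, and so \eqref{eq:U} is $\lap\eta t_4^{1/2}$. If $K\le R^{1/2}$, we extend the sum over $x$ to all integers and use Parseval's identity. Since $2u_du_{d'}\le|\cA_d|^4|\cA_{d'}|^2+|\cA_d|^2|\cA_{d'}|^4$, Lemma \ref{lem:row} and \eqref{eq:g} give
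\[
\mathcal S_K(U^2)\le\sum_{k\sim K}\frac kN\sum_{d\equiv d'\Mod k}\int_\T u_du_{d'}\,d\xi\le t_4\sum_{k\sim K}k\,\omega_k(g)\lap K\eta^2t_4.
\]
So \eqref{eq:U} is again $\lap\eta t_4^{1/2}$. As $\eta\le H^{-2}$, this proves \eqref{eq:f4goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:II}]
It remains to treat $f_1$ and $f_2$. By Lemma \ref{lem:dec}(iv), $|\langle f_1,D\rangle|\le V/Y\le1/L$. By \eqref{eq:flat0}, $Q_\flat(f_1)\lap L^{-1/4}$. Now write $f_2=(f_*-g)-f_1-f_3-f_4$, and apply \eqref{eq:flat3} to $f_*-g$. With Lemmas \ref{lem:f3} and \ref{lem:f4} this gives
\[
Q_\flat(f_2)\ll\cL^{O(1)}P^{-1/30}+\Delta^{O(1)}L^{-1/4}.
\]
By \eqref{eq:small}, this bounds the terms $k\le H^2$ of $Q(f_2)$.

For the other terms put $u=|\widehat{f_2}|$, so that $|\cA_{f_2}(x,\theta)|\le N\int_\T u(\xi+\theta)u(\xi)d\xi$ for all $x$. By \eqref{eq:c}, \eqref{eq:coset}, \eqref{eq:div} and \eqref{eq:gamma}, the terms with $k\sim K$ and $k>H^2$ contribute
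\[
\lap\frac{\gamma_K}N\sum_x\tau(x;2K)|\check u(x)|^2\lap\gamma_K\|f_2\|_2^2+\frac{K\gamma_K}{N\eta^2}\ll L^{-1/4}.
\]
Recall that $|\langle f,D\rangle|^2\le Q(f)$. Adding the contributions of $g$, $f_3$ and $f_4$ from Lemmas \ref{lem:g}, \ref{lem:f3} and \ref{lem:f4}, we get
\[
\langle f_*,D\rangle\ll\cL^{O(1)}P^{-1/60}+\Delta^{O(1)}L^{-1/8}.
\]
This implies \eqref{eq:goal} if $C_0$ is large enough.
\end{proof}

\section{Minor arcs}\label{sec:minor}

Call a function $F$ \emph{admissible} if
\[
\sum_{r\sim R}\max_{(b,r)=1}\sup_{\beta\in\mathfrak m}\Big|\sums{X/2<l\le X\\ l\equiv b\Mod r}F(l)e_r(\beta l)\Big|\ll X\cL^{O(1)}P^{-1/200}.
\]
Put $M_0=X^{23/52}$ and $M_1=X^{29/52}=zM_0$. In this section $a_m\ll\tau(m)^{O(1)}$ and $y_n\ll\tau(n)^{O(1)}$, and all bounds are uniform in such coefficients.

\begin{Lemma}\label{lem:adm}
\textbf{(Type I and Type II functions)} The functions
\[
l\mapsto\sum_{mn=l,\ m<M_0}a_m\qquad\text{and}\qquad l\mapsto\sum_{mn=l,\ M_0\le m\le M_1}a_my_n
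\]
are admissible.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:shiu} we may discard the terms in which a coefficient exceeds $P^{1/200}$. It then suffices to save $P^{1/60}$ for coefficients bounded by $1$.

For the first function we sum over $n$ and use Lemma \ref{lem:vin} and \eqref{eq:dirichlet}. For each $r$, the range $m\sim M$ contributes
\[
\ll\sum_{m\sim M}\min(J/M,\|\beta m\|^{-1})\ll J\cL/P.
\]

For the second function, split $m$ into dyadic ranges if $m\le X^{1/2}$. If $m>X^{1/2}$, then $M_0/2<n<X^{1/2}$, and we split $n$ instead. In each range $[M,2M)$ the other variable is at most $X/M$. We remove the condition $X/2<mn\le X$ by Perron's formula, at the cost of a factor $O(\cL)$, and apply Proposition \ref{prop:II}.
\end{proof}

A Type II function may also carry a condition $U<U'$, where $U,U'\in[0,2X]$ are integers, one depending on factors of $m$ and the other on factors of $n$. Indeed, the identity
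\[
\one_{U<U'}=\int_\T e(\alpha U')e(-\alpha U)\sum_{1\le k\le2X}e(-\alpha k)\,d\alpha
\]
removes such a condition at the cost of a factor $O(\cL)$. The next lemma is a standard step in Harman's sieve \cite[Chapter 3]{Ha}.

\begin{Lemma}\label{lem:fund}
The function $l\mapsto\sum_{mn=l,\ m\le M_1}a_m\psi(n,z)$ is admissible.
\end{Lemma}

\begin{proof}
The terms $m\ge M_0$ are of Type II. For $m<M_0$, write $\psi(n,z)=\sum_{d\mid n,\ p^+(d)<z}\mu(d)$. The terms with $md<M_0$ are of Type I. In the other terms, multiply $m$ by the prime factors of $d$ in decreasing order, until the product first reaches $M_0$. This writes $d=d_1d_2$ uniquely with
\[
md_1/p^-(d_1)<M_0\le md_1,\qquad p^+(d_2)<p^-(d_1).
\]
Since $md_1<M_1$, these terms are of Type II in the variables $md_1$ and $n/d_1$, with one condition of the kind just described.
\end{proof}

\begin{Proposition}\label{prop:minor}
The function $\varrho$ is admissible.
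\end{Proposition}

\begin{proof}
For $X/2<n\le X$, two applications of Buchstab's identity give
\[
\one_{\mathbb P}(n)=\psi(n,z)-\sums{n=p_1l\\ 6\le x_1\le26}\psi(l,z)+\sums{n=p_1p_2l\\ 6\le x_2<x_1\le26}\psi(l,p_2).
\]
Lemma \ref{lem:fund} covers the first two terms. In the third, the part with $x_1\ge23$ is of Type II, with $m=p_1$ and the condition $p^-(p_2l)<m$. The part with $x_1<23\le x_1+x_2\le29$ is of Type II, with $m=p_1p_2$ and the condition $p^-(m)\le p^-(l)$. The parts $\cD_1$ and $\cD_2$ are subtracted in \eqref{eq:rho}.

In the remaining part, $x_1+x_2<23$ and $x_1+2x_2\le29$. There we write
\[
\psi(l,p_2)=\psi(l,z)-\sums{l=p_3l'\\ 6\le x_3<x_2}\psi(l',z)+\sums{l=p_3p_4l'\\ 6\le x_4<x_3<x_2}\psi(l',p_4).
\]
Since $p_1p_2p_3\le M_1$, Lemma \ref{lem:fund} again covers the first two terms. In the third, the part with $x_1+x_2+x_3\ge23$ is of Type II, with $m=p_1p_2p_3$ and the condition $p^-(p_4l')<p^-(m)$. What is left is exactly the sum over $\cD_3$ in \eqref{eq:rho}, because the conditions $x_1+x_2<23$ and $x_1+2x_2\le29$ hold throughout $\cD_3$.
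\end{proof}

\section{Proofs of theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:tech}]
The bound for $\Sigma$ is Lemma \ref{lem:mean}. Put
\[
S_1(\beta)=\sum_j\varrho(rj+b_1)e(\beta j),\qquad S_2(\beta)=\sum_{0<rj+b_2\le3X}(\vartheta-\vartheta_r)(rj+b_2)e(\beta j).
\]
Then $\int_\T|S_1|^2\ll J$. Expanding the Ramanujan sums in $\vartheta_r$ shows that $\int_\T|S_2|^2\ll J\cL^3$. By Cauchy--Schwarz and Parseval's identity,
\begin{align*}
\sums{X<n\le3X\\ n\equiv b_1+b_2\Mod r}\Big|\sum_{l\equiv b_1\Mod r}\varrho(l)(\vartheta-\vartheta_r)(n-l)\Big|&\ll J^{1/2}\Big(\int_\T|S_1S_2|^2\Big)^{1/2}\\
&\ll J\cL^2\Big(\sup_{\mathfrak m}|S_1|+\sup_{\mathfrak M}|S_2|\Big).
\end{align*}
We bound the second supremum by \eqref{eq:maj1}, and evaluate the contribution of $\vartheta_r$ by \eqref{eq:maj2}. Then we take the maximum over $b_1,b_2$ and sum over $r$. By Proposition \ref{prop:minor} and Lemmas \ref{lem:shiu} and \ref{lem:error}, the sum in the theorem is $\ll XJ\cL^{O(1)}P^{-1/200}$. It remains to take $A$ large in terms of $B$.
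\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $C=C_0+1$. We may assume that $N$ is large, and we may ignore the $n\le3N/\log^BN$. The other $n\le N$ lie in $O(\log\log N)$ intervals $(X,3X]$, where $X$ is a power of $3$ with $N/\log^BN\le X\le N$. Fix such an $X$. Every $r$ in the range \eqref{eq:range} satisfies $r\le R$.

Call a modulus $r$ \emph{good} if, for all reduced $b_1,b_2$, at most $X/(r\cL^B)$ even $n\in(X,3X]$ with $n\equiv b_1+b_2\Mod r$ lack a representation. Otherwise call it \emph{bad}. For an $n$ without a representation, the inner sum in Theorem \ref{thm:tech} is at most $0$, while the main term is $\gg J/\cL$. That theorem therefore shows, for every $B'$, that there are $O_{B'}(R\cL^{-B'})$ bad moduli $r'\sim R$.

Next, every divisor $r$ of a good modulus $r'$ is good. Indeed, the class $b_1+b_2\Mod r$ splits into $r'/r$ classes modulo $r'$. Suppose that one of them contains an even number $n$. By the Chinese remainder theorem there is $b_1'\equiv b_1\Mod r$ with $b_1'\not\equiv0,n\Mod p$ for all primes $p\mid r'$, $p\nmid r$. Then $b_1'$ and $b_2'=n-b_1'$ are reduced classes modulo $r'$ that lift $b_1$ and $b_2$. So each of the $r'/r$ classes contains at most $X/(r'\cL^B)$ exceptions.

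A bad $r\le R$ thus has at least $R/(2r)$ bad multiples $r'\sim R$. By Cauchy--Schwarz,
\[
\sum_{r\le R,\ r\text{ bad}}\frac1r\le\frac2R\sum_{r'\sim R,\ r'\text{ bad}}\tau(r')\ll\cL^{(3-B')/2}.
\]
Take $B'=2B+5$, and let $\mathcal R$ consist of the $r$ in the range \eqref{eq:range} that are bad for some $X$. Summing over $X$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ternary}]
We may assume that $B\ge2$ and that $N$ is large. By the Bombieri--Vinogradov theorem, for all $r$ in the range \eqref{eq:range} outside a set whose reciprocals have sum $O(\log^{-B}N)$, every reduced class $b_3\Mod r$ contains $\gg N/(r\log N)$ odd primes $p_3<N/2$. The numbers $n-p_3$ are even and congruent to $b_1+b_2$ modulo $r$. If also $r\notin\mathcal R$, then by Theorem \ref{thm:main} they outnumber the integers counted by $E_{b_1,b_2,r}(N)$. So one of them equals $p_1+p_2$ with $p_i\equiv b_i\Mod r$.
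\end{proof}

\begin{thebibliography}{Gow98}

\bibitem[Bau17]{Ba} C. Bauer, \emph{Large sieve inequality with sparse sets of moduli applied to Goldbach conjecture}, Front. Math. China 12 (2017), 261--280.

\bibitem[BW13]{BW} C. Bauer and Y. Wang, \emph{The binary Goldbach conjecture with primes in arithmetic progressions with large modulus}, Acta Arith. 159 (2013), 227--243.

\bibitem[Gow98]{G1} W. T. Gowers, \emph{A new proof of Szemer\'edi's theorem for arithmetic progressions of length four}, Geom. Funct. Anal. 8 (1998), 529--551.

\bibitem[Gow10]{G2} W. T. Gowers, \emph{Decompositions, approximate structure, transference, and the Hahn--Banach theorem}, Bull. Lond. Math. Soc. 42 (2010), 573--606.

\bibitem[Gre05]{Gr} B. Green, \emph{Roth's theorem in the primes}, Ann. of Math. 161 (2005), 1609--1636.

\bibitem[Har07]{Ha} G. Harman, \emph{Prime-Detecting Sieves}, Princeton University Press, 2007.

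\bibitem[HK12]{HK} B. Host and B. Kra, \emph{A point of view on Gowers uniformity norms}, New York J. Math. 18 (2012), 213--248.

\bibitem[IK04]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, American Mathematical Society, 2004.

\bibitem[Nat96]{Na} M. B. Nathanson, \emph{Additive Number Theory: The Classical Bases}, Springer, 1996.

\bibitem[Sal22]{Sa} J. Salmensuu, \emph{The Goldbach conjecture with summands in arithmetic progressions}, Q. J. Math. (2022), doi:10.1093/qmath/haac008; arXiv:2106.00778.

\bibitem[ST21]{ST} X. Shao and J. Ter\"av\"ainen, \emph{The Bombieri--Vinogradov theorem for nilsequences}, Discrete Anal. 2021, Paper No. 21.

\bibitem[Shi80]{Sh} P. Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. Reine Angew. Math. 313 (1980), 161--170.

\end{thebibliography}

\end{document}
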